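\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\S}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\title{Affine subspaces and proto-Gelfand covers \\ of reflection subgroups in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which reflection subgroups of an irreducible affine Weyl group have a proto-Gelfand finite cover, and we find all maximal such covers. They are stabilizers of affine subspaces. The case of hyperplanes through the origin is due to Adin, Heged\"us and Roichman in types $\tB_n$ and $\tC_n$, and to Heged\"us in general. The full list contains subspaces of unbounded codimension, and two cases in which the subspace has to avoid the translation lattice.
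\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$ and root lattice $\Lambda$. The affine Weyl group
\[
G=\Lambda\rtimes W
\]
acts on $V$, and its reflections are the maps $v\mapsto s_\alpha v+j\alpha$ with $\alpha\in\Phi$ and $j\in\ZZ$. In this convention $\Phi=B_n$ gives type $\tC_n$, and $\Phi=C_n$ gives type $\tB_n$. The stabilizer in $G$ of an affine subspace $A$ is denoted by $G_A$.

\begin{defn}[\cite{AHR}]
A subgroup $K\le G$ is \emph{proto-Gelfand} if, for each homomorphism $\varphi$ from $G$ onto a finite group, $\varphi(G)$ acts multiplicity-freely on the cosets of $\varphi(K)$.
\end{defn}

We start with an example. Let $G$ be of type $\tB_n$ or $\tC_n$, and consider the hyperplane
\[
v_{k+1}+\dots+v_n=0 .
\]
Its stabilizer $K_k$ is a double cover of a reflection subgroup. The main theorem of Adin, Heged\"us and Roichman \cite[Theorem 1.7]{AHR} says that $K_k$ is proto-Gelfand; they used this to study flips of arc permutations, triangulations and trees. Now let $1\le k\le n-2$, and add the equations $v_1=\dots=v_k=0$. The new stabilizer has infinite index in $K_k$. We shall see that it is still proto-Gelfand exactly when $k<n/2$.

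Heged\"us \cite[Theorem 1.2]{H} treated linear hyperplanes $L$ spanned by roots in all types. He proved that $G_L$ is proto-Gelfand if and only if the stabilizer of $L$ in $W$ is a Gelfand subgroup, and listed these hyperplanes. He then asked the following variant of \cite[Problem 6.2]{AHR}. A \emph{finite cover} of a subgroup $H$ is a subgroup of $G$ containing $H$ with finite index.

\begin{question}[{\cite[Question 1.6]{H}}]\label{qu}
Which reflection subgroups of an affine Weyl group, and which finite covers of them, are proto-Gelfand?
\end{question}

For $K\le G$ let $L(K)$ be the real span of $K\cap\Lambda$. If $H$ is a reflection subgroup, then $L(H)$ is spanned by roots, and each finite cover of $H$ has finite index in some $G_A$ with $A$ a translate of $L(H)$ (Lemma~\ref{lem:comm}). We therefore study these stabilizers.

Let $L\ne V$ be a linear subspace spanned by roots. Throughout the paper,
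\[
\Psi=\Phi\cap L,\qquad \Psi^\perp=\Phi\cap L^\perp,\qquad N=\{w\in W\mid wL=L\}.
\]

\begin{defn}
A translate $A=x+L$ is \emph{full} if $G_A$ maps onto $N$, that is, if $ux-x\in\Lambda+L$ for all $u\in N$.
\end{defn}

For instance, $L$ itself is full. The main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a translate of $L$. Then $G_A$ is proto-Gelfand if and only if
\begin{enumerate}
\item $A$ is full;
\item $\Psi$ appears in Table~\ref{tab}; and
\item $A\cap\Lambda=\emptyset$, in case $\Psi$ is marked with a star.
\end{enumerate}
In each starred case there is exactly one $G$-orbit of such subspaces $A$.
\end{theorem}

The table uses the following notation. In the classical types, $\Psi$ has type $(k;\lambda)$ if, up to signed permutations, $L$ is spanned by $k$ coordinate vectors (indexed by the \emph{zero set}) and by the differences $e_i-e_j$ inside the \emph{blocks} of a partition of the other coordinates, with block sizes $\lambda$. In type $D_n$ we have $k\neq1$, and in type $A_{n-1}$ we write just $\lambda$. The superscripts $\ell$ and $s$ indicate long and short roots. In $E_7$ there are two classes of parabolic subsystems of each of the types $A_5$ and $3A_1$; a double prime marks the class with no member in $E_6$.

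\begin{table}[htb]
\caption{The proto-Gelfand types. Here $a,r\ge2$, $f\ge1$ and $k\ge0$. The type $\Psi=\emptyset$ belongs to the table for every $\Phi$, with $d=1$.}\label{tab}
\begin{tabular}{l|l|l}
$\Phi$ & $\Psi$ & $d$\\ \hline
$A_{n-1}$ & $(a,1^f)$ with $f<a$;\quad $(a,b)$ with $a>b$ & $1$\\
 & $(a^r)$ and $(a^r,1)$, with $a=2$ or $r=2$ & $r!$\\
 & $(3^3)$, $(4^3)$, $(5^3)$;\quad $(3^4)$ & $6$;\quad $24$\\ \hline
$B_n$, $C_n$ & $(k;1^f)$, starred if $\Phi=C_n$ and $f>k\ge1$ & $2$ if starred, else $1$\\
 & $(k;a)$;\quad $(0;a,1^f)$ with $f<a$ & $1$ if $a=2$, else $2$\\
 & $(0;2^r)$, $(1;2^r)$, $(0;2^r,1)$ & $r!$\\
 & $(0;3^2)$;\quad $(0;3^3)$ & $8$;\quad $48$\\ \hline
$D_n$, $n\ge4$ & $(k;1^f)$ with $f\le k$ & $2$\\
 & $(k;a)$ with $k=0$, or $n$ odd, & $1$ if $a=2$ or $a=n$ is odd,\\
 & \qquad or $a\le k$, or $a=k+2$ odd & \qquad else $2$\\
 & $(0;2^r)$ & $r!$\\
 & $(0;3,1)$, $(0;3,1,1)$ & $2$\\ \hline
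$E_6$ & $A_5$, $D_5$;\quad $2A_2$;\quad $D_4$ & $1$;\quad $2$;\quad $6$\\
$E_7$ & $D_6$;\quad $A_6$, $E_6$, $A_5''$;\quad $D_4$ & $1$;\quad $2$;\quad $6$\\
$E_8$ & $E_7$;\quad $D_7$, $E_6$;\quad $D_4$ & $1$;\quad $2$;\quad $6$\\
$F_4$ & $A_1^s$, $B_2$, $B_3$, $C_3$;\quad $A_2^\ell$, $A_2^s$, $A_1^\ell$ (starred) & $1$;\quad $2$\\
$G_2$ & $A_1^\ell$, $A_1^s$ & $1$
\end{tabular}
\end{table}

A subgroup of finite index has the proto-Gelfand cover $G$. For all other reflection subgroups we obtain the following.

\begin{corollary}\label{cor:main}
Let $H$ be a reflection subgroup of infinite index, and let $L=L(H)$.
\begin{itemize}
\item[(a)] $H$ has a proto-Gelfand finite cover if and only if it stabilizes a translate $A$ of $L$ satisfying (1)--(3). The groups $G_A$ so obtained are its maximal proto-Gelfand finite covers. If $H$ contains every reflection of $G$ with root in $\Psi$, there are no others.
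\item[(b)] $H$ is commensurable with a proto-Gelfand subgroup if and only if $\Psi$ is in Table~\ref{tab}.
\item[(c)] In that case, $d$ is the least index of a reflection subgroup in a proto-Gelfand subgroup commensurable with $H$.
\end{itemize}
\end{corollary}

Thus the entries with $d\le2$ solve \cite[Problem 6.2]{AHR} for irreducible affine Weyl groups, up to commensurability. We do not list the non-maximal proto-Gelfand members of each commensurability class; for those we have only the criterion in Proposition~\ref{prop:crit}.

The proof in \cite{AHR} uses Gelfand's trick. Like \cite{H}, we use Clifford theory instead. It reduces the problem to monomial representations of stabilizers of characters of $\Lambda$; compare \cite{CST} for finite semidirect products. Beyond hyperplanes, the Gelfand property of $(W,N)$ is no longer sufficient, and the position of $A$ matters. We also rely on Saxl's orbit-counting argument \cite{Saxl} and on the finite Gelfand pairs classified in \cite{APV,GM}.

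Section~\ref{sec:gen} contains the reduction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class} for the classical types and in Section~\ref{sec:exc} for the exceptional ones. Corollary~\ref{cor:main} is deduced in Section~\ref{sec:rev}, and Section~\ref{sec:final} collects the remaining problems.

\section{Proto-Gelfand pairs and affine subspaces}\label{sec:gen}

Write $\bar g$ and $\bar K$ for images in $W$. We use two facts without comment: overgroups of proto-Gelfand subgroups are proto-Gelfand, and a module is multiplicity-free if its restriction to some subgroup is.

A subsystem of the form $\Psi=\Phi\cap L$ is called \emph{parabolic}. Recall that $\Lambda\cap L=\ZZ\Psi$, and that $W(\Psi)$ is the pointwise stabilizer of $L^\perp$. Translations by the weight lattice normalize $G$. We scale the inner product so that it is rational on $\Lambda$.

\subsection{Commensurability classes}

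Since $K\cap\Lambda$ has finite index in $K$, two subgroups $K,K'$ are commensurable if and only if $L(K)=L(K')$.

\begin{lemma}\label{lem:comm}
\begin{itemize}
\item[(a)] Each $K\le G$ has finite index in $G_A$ for some translate $A$ of $L(K)$.
\item[(b)] If $H$ is a reflection subgroup, then $L(H)$ is spanned by roots, and the root of each reflection in $H$ lies in $L(H)$ or in $L(H)^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $K$ acts on $V/L(K)$ through a finite group, so it fixes a point $A$. Moreover $L(G_A)=L(K)$.

(b) Let $L=L(H)$, and let $\beta\notin L^\perp$ be the root of a reflection in $H$. Choose $t\in H\cap\Lambda$ not orthogonal to $\beta$. Then $t-s_\beta t\in H\cap\Lambda$ is a nonzero multiple of $\beta$, so $\beta\in L$. Hence $H$ is a product of two reflection groups, acting on $L$ and on $L^\perp$ respectively. The translations in $H$ lie in $L$. They therefore belong to the first factor, and lie in the span of its roots.
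\end{proof}

\subsection{A criterion}

From now on $\chi$ denotes a character of $\Lambda$ of finite order, $W_\chi$ its stabilizer in $W$, and $\Phi_\chi=\{\alpha\in\Phi\mid\chi(\alpha)=1\}$. Note that $W(\Phi_\chi)\le W_\chi$. For $K\le G$, the group $W_\chi$ acts by left translation on
\[
E_\chi(K)=\{\phi:G\to\CC\mid \phi(tgk)=\chi(t)^{-1}\phi(g)\text{ for all }t\in\Lambda,\ g\in G,\ k\in K\}.
\]

\begin{proposition}\label{prop:crit}
A subgroup $K\le G$ is proto-Gelfand if and only if $E_\chi(K)$ is a multiplicity-free $W_\chi$-module for every $\chi$.
\end{proposition}

\begin{proof}
Each finite quotient of $G$ is a quotient of some $G/m\Lambda$. The space of functions on $G/(m\Lambda)K$ is the sum of its $\Lambda$-isotypic components $E_\chi(K)$, where $\chi^m=1$. As a $G$-module it is thus the sum, over representatives $\chi$ of the $W$-orbits, of the modules induced from the $(\Lambda\rtimes W_\chi)$-modules $E_\chi(K)$. By Clifford's theorem, this induction sends distinct irreducible modules over $\chi$ to distinct irreducible modules. Different orbits give no common constituent.
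\end{proof}

Given a parabolic subsystem $\Phi'$, choose a short rational vector $\xi$ with stabilizer $W(\Phi')$. The character $\chi=e^{2\pi i(\xi,\cdot)}$ then has $\Phi_\chi=\Phi'$ and $W_\chi=W(\Phi')$. We call it \emph{adapted} to $\Phi'$.

\begin{lemma}\label{lem:full}
Let $K$ be proto-Gelfand with $L(K)=L$. Then $W(\Psi)\bar K=N$. In particular, any translate of $L$ stabilized by $K$ is full.
\end{lemma}

\begin{proof}
Let $K$ stabilize $x+L$, and let $\chi=e^{2\pi i(\xi,\cdot)}$ be adapted to $\Psi$. For a coset $c\in N/\bar K$ put $\phi_c(g)=e^{-2\pi i(\xi,gx)}$ if $\bar g\in c$, and $\phi_c(g)=0$ otherwise. Since $\xi\perp L$, these functions lie in $E_\chi(K)$. The group $W_\chi=W(\Psi)$ permutes them as it permutes the cosets. By Proposition~\ref{prop:crit} it does so transitively. Finally, $W(\Psi)$ stabilizes every translate of $L$.
\end{proof}

\subsection{Stabilizers of affine subspaces}

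By Lemma~\ref{lem:full}, condition (1) is necessary. \emph{In the rest of the proof of Theorem~\ref{thm:main} we assume that $A$ is full.} For a subsystem $\Phi'$, let $\Omega(\Phi')$ be the set of $W$-conjugates of $\Psi$ contained in $\Phi'$. Put $\Omega_\chi=\Omega(\Phi_\chi)$ and $E_\chi=E_\chi(G_A)$.

\begin{lemma}\label{lem:mono}
$E_\chi$ is a monomial module whose lines are indexed by $\Omega_\chi$. Let $u\in W_\chi$ fix $\Psi'\in\Omega_\chi$, and let $A'\in GA$ be a translate of the span of $\Psi'$. Then $uA'=A'+t$ for some $t\in\Lambda$, and $u$ acts on the line of $\Psi'$ by $\varepsilon(u)=\chi(t)$. Moreover:
\begin{itemize}
\item[(a)] $\varepsilon$ is trivial on $W(\Psi')$.
\item[(b)] If $A$ meets $\Lambda$, then $E_\chi$ is the permutation module $\CC\Omega_\chi$.
\item[(c)] If $\Phi'\subseteq\Phi_\chi$ is parabolic in $\Phi$ and $\Omega(\Phi')=\Omega_\chi$, then $E_\chi\cong\CC\Omega_\chi$ as $W(\Phi')$-modules.
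\end{itemize}
\end{lemma}

\begin{proof}
View $E_\chi$ as a space of functions on the orbit $GA$. Since $A$ is full, the members of $GA$ parallel to the span of a conjugate $\Psi'$ form one $\Lambda$-orbit, with stabilizer $\ZZ\Psi'$. This orbit supports a line of $E_\chi$ if $\chi$ is trivial on $\Psi'$, and nothing otherwise. The formula for $\varepsilon$ follows. In (a) we have $uA'=A'$, and the same holds in (b) if we choose $A'$ through the origin. In (c), an element of $W(\Phi')$ moves points only along the span of $\Phi'$. So $t$ lies in this span, and hence in $\ZZ\Phi'$.
\end{proof}

If $\Psi=\emptyset$, then each $E_\chi$ is one-dimensional and the theorem holds. From now on $\Psi\ne\emptyset$.

\begin{defn}
Call $\Psi$ \emph{admissible} if $W(\Phi')$ acts multiplicity-freely on $\Omega(\Phi')$ for every parabolic subsystem $\Phi'$.
\end{defn}

In particular, the action must be transitive whenever $\Omega(\Phi')\neq\emptyset$. Applying Lemma~\ref{lem:mono}(c) to adapted characters gives the first sentence of the following statement. The rest is Frobenius reciprocity.

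\begin{observation}\label{obs}
If $G_A$ is proto-Gelfand, then $\Psi$ is admissible. If $\Psi$ is admissible, then $(W,N)$ is a Gelfand pair, so $\dim Y^N$ is at most the composition length of $Y$ for each $W$-module $Y$. In particular:
\begin{itemize}
\item[(a)] the number of $N$-orbits on a transitive $W$-set is at most the rank of that set;
\item[(b)] the length of $V$ as a real $N$-module is at most the length of the $W$-module $S^2V$.
\end{itemize}
\end{observation}

\section{The classical types}\label{sec:class}

\subsection{Characters}

Let $\cB_n$ and $\cD_n$ be the Weyl groups of types $B_n$ and $D_n$, and let $P_a=\S_a\times\{\pm1\}\le\cB_a$. We identify characters with symmetric functions as in \cite[Chapter I and its appendices]{Mac}. The irreducible characters of $\cB_n$ are $s_\mu s'_\nu$, where a prime indicates a second alphabet, and $h_n$ is the trivial one. Induction products become products, and wreath products become plethysms.

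The two characters of $P_a$ that are trivial on $\S_a$ induce to
\[
F_a=F_a^+=\sum_{j\text{ even}}h_{a-j}h_j',\qquad F_a^-=\sum_{j\text{ odd}}h_{a-j}h'_j .
\]
For $\mu\ne\nu$, the characters $s_\mu s_\nu'$ and $s_\nu s_\mu'$ have the same irreducible restriction to $\cD_n$. The character $s_\mu s_\mu'$ splits into two distinct irreducibles, and there are no other coincidences \cite[Section 5.6]{GP}.

\begin{theorem}[\cite{GM}; see also \cite{BBP}]\label{thm:GM}
For $a,r\ge2$, the character $h_r[h_a]$ induced from $\S_a\wr\S_r$ is multiplicity-free if and only if $a=2$, or $r=2$, or $(a,r)\in\{(3,3),(4,3),(5,3),(3,4)\}$.
\end{theorem}

Recall also that $h_r[h_2]$ and $h_2[h_a]$ involve only partitions with even parts. By Pieri's rule, they stay multiplicity-free after multiplication by $h_1$.

\begin{lemma}\label{lem:pieri}
Every linear character induces multiplicity-freely from $\S_a\times\S_b$ to $\S_{a+b}$, from $\cB_k\times\cB_f$ to $\cB_{k+f}$, and from $P_a\times\cB_f$ to $\cB_{a+f}$. For $k\ge1$, every linear character of $(\cB_k\times\cB_f)\cap\cD_{k+f}$ that is trivial on $\cD_k$ induces multiplicity-freely to $\cD_{k+f}$.
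\end{lemma}

\begin{proof}
The linear characters of $\cB_f$ are $s_f,s_{1^f},s'_f,s'_{1^f}$. A linear character of $P_a$ induces to $F_a^\pm$, or to the analogous sum of elementary symmetric functions, and the terms of this sum have distinct bidegrees. So the first assertion follows from Pieri's rule.

In the second, the induced character is the restriction of $h_kg$, with $g$ a linear character of $\cB_f$. Either $h_kg$ is irreducible, or it involves only the first alphabet.
\end{proof}

\begin{lemma}\label{lem:D}
Let $n=k+a$ with $a\ge2$. The restriction of $h_kF_a$ to $\cD_n$ is multiplicity-free if and only if $n$ is odd, or $a\le k$, or $a=k+2$ is odd.
\end{lemma}

\begin{proof}
The character $h_kF_a$ is multiplicity-free, and its constituents $s_\mu s'_\nu$ have $\nu=(j)$ with $j\le a$ even. It contains $s_{n-j}s'_j$ for every such $j$. So a repetition occurs exactly when $n$ is even and some even $j\ne n/2$ satisfies $k\le j\le a$.
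\end{proof}

\subsection{Type $A_{n-1}$}

Here every $\Phi_\chi$ is parabolic. By Lemma~\ref{lem:mono}(c) and Observation~\ref{obs}, $G_A$ is proto-Gelfand if and only if $\Psi$ is admissible. If $\lambda$ has $r_a$ parts equal to $a$, then $N=\prod_a\S_a\wr\S_{r_a}$. For $n\le3$ all types are in the table.

Suppose that $\Psi$ is admissible and $n\ge4$. Let $o_j$ be the number of $N$-orbits on $j$-subsets. For $2j\le n$, the permutation module on $j$-subsets is that on $(j-1)$-subsets plus one irreducible. Hence $o_j\le o_{j-1}+1$, as in \cite{Saxl}. Since $o_1\le2$, at most two part sizes occur. The case of one size is settled by Theorem~\ref{thm:GM}.

If there are two sizes, then $o_2\le3$ forces $\lambda$ to be $(a,b)$, $(a,1^f)$ or $(a^r,1)$. For $(a^r,1)$ with $a,r\ge3$ we get $o_2=3$ and $o_3=5$, which is impossible. For $(a,1^f)$ with $f\ge a$, the action on $\Omega(2A_{a-1})$ is intransitive. So $\lambda$ is in the table.

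Conversely, let $\lambda$ be in the table. A parabolic subsystem $\Phi'$ partitions the coordinates into \emph{classes}, and $\Omega(\Phi')$ consists of the refinements of type $\lambda$. The sizes of the blocks placed in each class are forced. For $(a,1^f)$, the large block lies in the unique class of size greater than $n/2$. For $(a^r,1)$, the singleton lies in the unique class whose size is not divisible by $a$. The other cases are clear.

So $\CC\Omega(\Phi')$ is zero or an outer tensor product of characters $h_ih_j$, $h_j[h_a]$ with $j\le r$, and, when $\lambda=(a^r,1)$, $h_j[h_a]h_1$ with $j\le r$. All of these are multiplicity-free.

\subsection{Types $B_n$ and $C_n$}\label{sec:BC}

Now $W=\cB_n$ and $N=\cB_k\times\prod_aP_a\wr\S_{r_a}$. Write $f=r_1$.

\smallskip
\emph{Step 1: admissible types are in the table.} The $W$-module $S^2V$ has length $3$. A nonempty zero set contributes one $N$-summand to $V$, and so do the singletons. Each part size $a\ge2$ contributes two. By Observation~\ref{obs}(b), either the type is $(k;1^f)$, or it is $(k;a^r,1^f)$ with $r\geq1$ and $kf=0$. If $r=1$, then $f<a$ as in type $A$.

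Let $r\ge2$ and $m=k+f$. The image $(\S_a\wr\S_r)\times\S_m$ of $N$ in $\S_n$ is a Gelfand subgroup, so $o_2\le3$ gives $m\le1$. The character of $W$ on $W/N$ is $h_r[F_a]h_m$. If $a\ge4$, then $s_{ra-4}s_4'$ occurs twice in $h_r[F_a]$: it occurs in both
\[
h_{r-1}[h_a]\,h_{a-4}h_4'\qquad\text{and}\qquad h_{r-2}[h_a]\,h_2[h_{a-2}h'_2].
\]
If $a=3$, we have
\begin{equation}\label{eq:F3}
h_r[F_3]=\sum_{i=0}^rh_{r-i}[h_3]\sum_{\nu\vdash i}s_\nu\cdot s_\nu[h_2'].
\end{equation}
The term $i=1$ shows that $h_{r-1}[h_3]h_1h_m$ must be multiplicity-free. This excludes $m=1$, and by the previous subsection it excludes $r\ge4$.

\smallskip
\emph{Step 2: the modules $E_\chi$.} Let $\Psi$ be in the table. Extend $\chi$ to $\ZZ^n$ and put $z_i=\chi(e_i)$. After conjugation we may assume that $z_i=z_j$ whenever $z_i=z_j^{-1}$. The fibres of $z$ are again called classes. Let $p$ and $q$ be the sizes of the classes of $1$ and $-1$, and let $n_1,n_2,\ldots$ be the sizes of the others. Then
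\[
W^0=\cB_p\times\cB_q\times\prod\S_{n_i}\le W_\chi .
\]
In a member of $\Omega_\chi$ each block lies inside one class, and blocks carry signs only in the classes of $\pm1$. The zero set lies in the class of $1$ if $\Phi=B_n$, and in one of the classes of $\pm1$ if $\Phi=C_n$.

Each $W^0$-orbit in $\Omega_\chi$ contains a member $\Psi'$ with unsigned blocks. Its stabilizer in $W^0$ is generated by $W(\Psi')$, by interchanges of two blocks of equal size in one class, and by negations of blocks in the classes of $\pm1$.

The subspace $A'$ of Lemma~\ref{lem:mono} is determined by its coordinate sums on the blocks. An interchange alters two of these sums by $c$ and $-c$, and $c\in\ZZ$ by fullness. We may then take $t=c(e_i-e_j)$ with $z_i=z_j$, so $\varepsilon$ is trivial on interchanges. On negations, $\varepsilon$ is a sign depending only on the class and the block size.

Once the class of the zero set is fixed, the block sizes in each class are forced, as in type $A$. The corresponding $W^0$-submodule of $E_\chi$ is an outer tensor product. Its factors are characters from the previous subsection, characters covered by Lemma~\ref{lem:pieri}, and characters
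\[
h_j[F_2^\pm]\,g\quad(g\in\{1,h_1,h_1'\}),\qquad\qquad h_j[F_3^\pm]\quad(j\le3).
\]
The first kind is multiplicity-free by Pieri's rule, because
\[
h_j[F_2^+]=\sum_i h_i[h_2]\,h_{j-i}[h'_2],\qquad h_j[F_2^-]=\sum_{\nu\vdash j}s_\nu s'_\nu .
\]
The second kind is multiplicity-free by \eqref{eq:F3}, Pieri's rule and the expansions
\[
s_2[h_2]=s_4+s_{22},\quad s_{11}[h_2]=s_{31},\quad s_{21}[h_2]=s_{51}+s_{42}+s_{321},\quad s_{111}[h_2]=s_{411}+s_{33};
\]
note that $F_3^-$ is $F_3^+$ with the alphabets exchanged.

This finishes the proof whenever the class of the zero set is forced. That covers $\Phi=B_n$, the types with $k=0$, and, by parity, the type $(1;2^r)$.

\smallskip
\emph{Step 3: two positions for the zero set.} Let $\Phi=C_n$ and $k\ge1$, and suppose that both positions occur. Write $E_\chi=E^+\oplus E^-$ accordingly.

For $(k;a)$, and for $(k;1^f)$ with $f\le k$, we must have $p=q=k=n/2$. A permutation $\sigma$ exchanging the two classes sends $z$ to $-z$. It fixes $\chi$, since $\Lambda$ consists of the integer vectors with even sum. As a module for $\langle W^0,\sigma\rangle$, the space $E_\chi$ is induced from $E^+$. The first factor $\cB_k$ acts trivially on $E^+$, so no two distinct constituents of $E^+$ are $\sigma$-conjugate. Hence $E_\chi$ is multiplicity-free.

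There remains the starred type $(k;1^f)$ with $f>k$. Identify $V/L$ with $\RR^f$. The image of $\Lambda$ is $\ZZ^f$, so a full subspace corresponds to a point of $\ZZ^f$ or of $(\frac12+\ZZ)^f$.

In the first case $A$ meets $\Lambda$. Take
\begin{equation}\label{eq:bad}
z=(1^k,(-1)^k,z_{2k+1},\dots,z_n)
\end{equation}
with the last $f-k\ge1$ entries generic roots of unity. Then $\Omega_\chi$ has two elements, and $W_\chi$ fixes both. By Lemma~\ref{lem:mono}(b), $G_A$ is not proto-Gelfand.

In the second case, for the zero set $I$ we may take $A'=\{v\mid v_j=\frac12\text{ for }j\notin I\}$. Negating a coordinate $j\notin I$ translates $A'$ by $e_i-e_j$, for any $i\in I$. So $\varepsilon$ takes the value $z_i/z_j$ on this negation. As $\cB_p\times\cB_q$-modules,
\[
E^+=h_kh_{p-k}\boxtimes h'_q,\qquad E^-=h'_p\boxtimes h_kh_{q-k}.
\]
These are multiplicity-free and have no common constituent. So $G_A$ is proto-Gelfand.

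\subsection{Type $D_n$}

Let $N_B$ be the stabilizer of $L$ in $\cB_n$.

\smallskip
\emph{Step 1: necessity.} Let $G_A$ be proto-Gelfand. Suppose first that $N_B\le\cD_n$, which means that $k=0$ and all parts are even. We claim that $\lambda$ is $(n)$ or $(2^r)$.

Otherwise there are two blocks, of sizes $a\ge4$ and $b$. Put $m=a+b$. Apply admissibility to the subsystem consisting of $D_m$ and the remaining blocks. It shows that $P_a\times P_b$ (or $P_a\wr\S_2$, if $a=b$) is a Gelfand subgroup of $\cD_m$.

Let $\cD_m$ act on the sign vectors with an even number of minus signs, modulo $\pm1$. This action has rank $\lfloor m/4\rfloor+1$. Our subgroup preserves the unordered pair $\{i,j\}$, where $i$ and $j$ count the minority signs in the two blocks. The sum $i+j$ takes every even value up to $m/2$, and the value $2$ arises from both $\{2,0\}$ and $\{1,1\}$. This contradicts Observation~\ref{obs}(a).

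Now suppose that $N_B\not\le\cD_n$. Then $L$ has the same conjugates under $\cD_n$ and $\cB_n$, so its type is also admissible for $\cB_n$. We go through the list of Subsection~\ref{sec:BC}.
\begin{itemize}
\item For $(k;a)$, Lemma~\ref{lem:D} gives the condition in the table.
\item For $(0;a,1^f)$ with $a$ even, the set $\Omega(D_a)$ splits into two orbits. For $(0;2^r,1)$, so does $\Omega(D_{2r})$.
\item For $(0;a,1^f)$ with $a$ odd, $\CC\Omega(D_{a+1})$ is the restriction of $h_1F_a$. Lemma~\ref{lem:D} gives $a=3$, and so $f\le2$.
\item For $(0;3^r)$, the restriction of $h_2[F_3]$ to $\cD_6$ would have to be multiplicity-free. But $h_2[F_3]$ contains both $s_4s_2'$ and $s_2s_4'$.
\item For $(k;1^f)$ with $k\ge2$, a full subspace again corresponds to a point of $\ZZ^f$ or $(\frac12+\ZZ)^f$. Now both kinds meet the weight lattice, so we may assume that $A=L$. If $f>k$, the character \eqref{eq:bad} gives a contradiction.
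\end{itemize}

\smallskip
\emph{Step 2: sufficiency.} Normalize $z$ as before, using conjugation by $\cB_n$, which normalizes $G$. Replace $W^0$ by its intersection with $\cD_n$.

\emph{Type $(0;2^r)$.} Negating one block must change the vector of block sums by an integer vector with even sum. So the block sums of $A$ are integers, and after a translation by a weight we have $A=L$. The group $G_L$ is the whole stabilizer of $L$ in $\ZZ^n\rtimes\cB_n$, where it is proto-Gelfand. The Gelfand property passes to intermediate groups, so working modulo $2m\ZZ^n$ for all $m$ shows that $G_L$ is proto-Gelfand in $G$.

\emph{Type $(k;1^f)$ with $f\le k$.} We may assume that $A=L$. Either the class of the zero set is forced, and $\Omega_\chi$ is the set of $k$-subsets of that class, or $\Omega_\chi$ consists of two points exchanged by $\sigma$. Both actions are multiplicity-free.

\emph{Type $(k;a)$.} For $\chi=1$ use Lemma~\ref{lem:D}, unless $k=0$ and $n$ is even; in that case $N=P_n$ is a Gelfand subgroup even in $\cB_n$. For $\chi\ne1$, the set $\Omega_\chi$ has at most one element, unless $k\ge2$ and the zero set and the block are exactly the classes of $\pm1$. Say $p=k$ and $q=a$.

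Then $\cD_k$ acts trivially on $E^+$. As a module for $W^0/\cD_k\cong\cB_a$, the space $E^+$ is induced from a linear character of $P_a$, so it is multiplicity-free. If $k\neq a$, then $E_\chi=E^+$. If $k=a$, then $E_\chi$ is induced from $E^+$ to $\langle W^0,\sigma\rangle$. A constituent of $E^+$ whose $\sigma$-conjugate also occurs in $E^+$ factors through $W^0/(\cD_k\times\cD_k)$, a group of order $2$. It is therefore $\sigma$-invariant, and $E_\chi$ is multiplicity-free.

\emph{Types $(0;3,1)$ and $(0;3,1,1)$.} Here $\Psi=A_2$, and at most one component of $\Phi_\chi$ contains an $A_2$. If this component has type $A$ (including $D_3=A_3$), apply Lemma~\ref{lem:pieri}. Otherwise it is a parabolic $D_4$ or $D_5$. Then Lemma~\ref{lem:mono}(c) applies, together with Lemma~\ref{lem:D} for $h_1F_3$ or $h_2F_3$.

\section{The exceptional types}\label{sec:exc}

We use Bourbaki's numbering \cite{Bou}, and the standard tables of parabolic subsystems and their normalizers \cite{GP,How}. In $E_n$, isomorphic parabolic subsystems are conjugate, except for the types $3A_1$, $A_5$ and $A_3+A_1$ in $E_7$. The subsystems $A_5''$ and $3A_1''$ are the orthogonal complements of $A_2$ and $D_4$.

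Writing $\chi=e^{2\pi i(\xi,\cdot)}$ and moving $\xi$ into the fundamental alcove shows that $\Phi_\chi$ has a base conjugate to a proper subset of the extended Dynkin diagram of $\Phi$.

\subsection{Finite Gelfand pairs}

\begin{proposition}\label{prop:fin}
For each exceptional entry of Table~\ref{tab}, $W$ acts multiplicity-freely on the conjugates of $\Psi$.
\end{proposition}

\begin{proof}
The entries of corank one are obtained by deleting node $1$, $2$ or $6$ of $E_6$, node $1$, $2$ or $7$ of $E_7$, node $1$ or $8$ of $E_8$, node $1$ or $4$ of $F_4$, or a node of $G_2$. For these, $W(\Psi)$ is already a Gelfand subgroup \cite[Theorem 2.1]{APV}; see also \cite{CIK}. The $A_1$'s in $F_4$ are the orthogonal complements of $B_3$ and $C_3$. The long $A_2$'s in $F_4$ are the $A_2$'s of its long subsystem $D_4$, so Lemma~\ref{lem:D} applies; the short ones are their complements.

A transitive action of even degree and rank at most $5$ is multiplicity-free, since otherwise its character would be $1+2\psi$. We apply this twice.

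\emph{$B_2$ in $F_4$.} The $18$ conjugates span the six coordinate planes and the twelve planes $\langle e_i\pm e_j,e_k\pm e_l\rangle$ with $\{i,j,k,l\}=\{1,2,3,4\}$. The stabilizer $\cB_2\times\cB_2$ of $\langle e_1,e_2\rangle$ has orbits of sizes $1,1,4,4,8$ on them.

\emph{$2A_2$ in $E_6$, $A_5''$ in $E_7$, and $E_6$ in $E_8$.} These are the complements of the $120$, $336$ and $1120$ subsystems $A_2$. Fix one, $\Delta$. The roots outside $\Delta\cup\Delta^\perp$ are $\pm(u+v)$. Here $u$ runs over a minuscule orbit of $\Delta$, and $v$ over a minuscule orbit $\Upsilon$ of $\Delta^\perp$. The set $\Upsilon$ is, respectively, the $3\times3$ grid, the $15$ pairs from a $6$-set, or the $27$ lines on a cubic surface.

An $A_2$ is determined by three roots with sum zero, up to sign. There are five possibilities:
\begin{itemize}
\item it is $\Delta$;
\item it lies in $\Delta^\perp$;
\item it is generated by $u+v$ and $u'+v$;
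\item it is generated by $u+v$ and $u+v'$, with $v-v'$ a root;
\item it consists of the $\pm(u_i+v_i)$, with $\sum u_i=\sum v_i=0$.
\end{itemize}
The group $W(\Delta^\perp)$ is transitive on $\Upsilon$ and on ordered triples in $\Upsilon$ with sum zero (transversals, perfect matchings, tritangent planes). In $E_7$ and $E_8$ it is also transitive on its own $A_2$'s and on pairs $v,v'$ differing by a root. In $E_6$ each of these last two sets has two orbits. They are fused by the stabilizer of $\Delta$, which exchanges the components of $\Delta^\perp$. So the rank is $5$.

\emph{$D_4$ in $E_n$.} There are $45$, $315$ and $3150$ conjugates, for $n=6,7,8$. With the form $(v,v)/2$ on $\Lambda/2\Lambda$, the group $W$ induces the full orthogonal group $O_6^-(2)$, $O_7(2)\cong Sp_6(2)$ or $O_8^+(2)$. The image of a $D_4$ lattice has a totally singular $2$-space $\ell$ as its radical. There are $45$, $315$ and $1575$ such spaces.

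By Witt's theorem (applied in $Sp_6(2)$ when $n=7$), the orbit of a pair $(\ell,\ell')$ is determined by $\dim(\ell\cap\ell')$ and the rank of the pairing between $\ell$ and $\ell'$. For $n=6,7$, the $D_4$'s correspond bijectively to the spaces $\ell$. So all orbitals are self-paired, and Gelfand's trick applies.

For $n=8$, a $D_4$ corresponds to a space $\ell$ together with one of the two anisotropic planes in $\ell^\perp/\ell$. Choose a hyperbolic basis $e_i,e_i^*$ $(1\le i\le4)$. We may assume that $\ell=\langle e_1,e_2\rangle$ and that $\ell'$ is one of
\[
\langle e_1,e_2\rangle,\ \langle e_1,e_2^*\rangle,\ \langle e_1^*,e_2^*\rangle;\qquad
\langle e_1,e_3\rangle,\ \langle e_1^*,e_3\rangle,\ \langle e_3,e_4\rangle .
\]
In each case an isometry $g$ with $g^2=1$, permuting the basis, exchanges $\ell$ and $\ell'$.

Let $\tau$ send $e_4\mapsto e_4+e_3$ and $e_3^*\mapsto e_3^*+e_4^*$, and fix the other basis vectors. It stabilizes $\ell$ and $\ell'$. It exchanges the two planes
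\[
\langle e_4+e_4^*,\ e_3+e_3^*+e_4\rangle,\qquad\langle e_3+e_3^*,\ e_4+e_4^*+e_3\rangle
\]
at $\ell$. In the first three cases it also exchanges the planes at $\ell'$. In the last three it acts trivially on $\ell'^\perp/\ell'$, and then $\tau g\tau g$ exchanges the planes at both $\ell$ and $\ell'$.

So some element $\rho$ stabilizes $\ell$ and $\ell'$ and exchanges both pairs of planes. Two $D_4$'s lying over $\ell$ and $\ell'$ are then exchanged by $g$ or by $\rho g$. Again all orbitals are self-paired.
\end{proof}

We also record a restriction on admissible types. In $E_n$ and $F_4$, the group $W$ acts with rank $3$ on the lines spanned by long roots. The map $\alpha\mapsto\alpha^2$ makes $S^2V$ a proper quotient of this permutation module, so $S^2V$ has length at most $2$. By Observation~\ref{obs}, an admissible $\Psi$ has two properties:
\begin{itemize}
\item[(T1)] $N$ is irreducible on $L$, hence transitive on the components of $\Psi$;
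\item[(T2)] $N$ has at most three orbits on the long root lines.
\end{itemize}

\subsection{Types $E_6$, $E_7$ and $E_8$}

\ \smallskip

\emph{Step 1: necessity.} Let $G_A$ be proto-Gelfand. By (T1) and the Dynkin diagrams, $\Psi$ is irreducible or one of $2A_1$, $3A_1$, $4A_1$, $2A_2$, $2A_3$. Each root outside $\Psi$ spans, together with $\Psi$, a parabolic subsystem of rank one greater. By (T2), at most two types of such extensions occur. This excludes the following cases.
\begin{center}
\begin{tabular}{l|l||l|l}
$\Psi$ & extensions & $\Psi$ & extensions\\ \hline
$2A_1$ & $3A_1$, $A_2+A_1$, $A_3$ & $2A_2$ $(n\ge7)$ & $2A_2+A_1$, $A_3+A_2$, $A_5$\\
$3A_1$, not $3A_1''$ & $A_2+2A_1$, $A_3+A_1$, $D_4$ & $A_5$ $(n\ge7)$, not $A_5''$ & $A_6$, $D_6$, $E_6$\\
$4A_1$ & $A_2+3A_1$, $A_3+2A_1$, $D_4+A_1$ & $D_5$ $(n\ge7)$ & $D_5+A_1$, $D_6$, $E_6$\\
$A_3$ & $A_3+A_1$, $A_4$, $D_4$ & $2A_3$ $(n=8)$ & $A_4+A_3$, $A_7$, $D_7$\\
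$A_4$ & $A_4+A_1$, $A_5$, $D_5$ & $A_6$ $(n=8)$ & $A_7$, $D_7$, $E_7$
\end{tabular}
\end{center}

Condition (T2) also excludes $A_7$ and $D_6$ in $E_8$. For $A_7$, the roots outside $\Psi$ have projections to $L^\perp$ of three different lengths. For $D_6$, the extension $D_7$ accounts for one orbit, and the extension $E_7$ for two more, again distinguished by projection length. The types $A_1$ and $A_2$ are not admissible, since $\Omega(2A_1)$ and $\Omega(2A_2)$ respectively are intransitive.

The only type left outside the table is $3A_1''$ in $E_7$. Here $\Psi^\perp=D_4$ spans $L^\perp$. Write $A=x+L$ with $x\in L^\perp$, and let $D_4^*$ be the weight lattice of $\Psi^\perp$. For $\gamma\in\Psi^\perp$, fullness puts $(x,\gamma^\vee)\gamma$ in the projection of $\Lambda$, which is contained in $D_4^*$. The roots are primitive in $D_4^*$, so $(x,\gamma^\vee)\in\ZZ$ and $x\in D_4^*$. Since $\Psi^\perp$ is parabolic, $D_4^*$ is the projection of the weight lattice of $E_7$. So we may assume that $A=L$.

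For a root $\alpha$, let $\chi=(-1)^{(\cdot,\alpha^\vee)}$. Then $\Phi_\chi=\{\pm\alpha\}\cup\alpha^\perp$ has type $A_1+D_6$. All roots are conjugate, so $\Omega_\chi$ has members $\Psi'$ with $\alpha\in\Psi'$, and others with $\alpha\in\Psi'^\perp$. As $W_\chi$ preserves $\{\pm\alpha\}$, it is intransitive on $\Omega_\chi$. This contradicts Lemma~\ref{lem:mono}(b) and Proposition~\ref{prop:crit}.

\smallskip
\emph{Step 2: sufficiency.} Let $\Psi$ be an irreducible entry of the table, and suppose that $\Omega_\chi\ne\emptyset$. All members of $\Omega_\chi$ lie in one component $\Phi'$ of $\Phi_\chi$. This follows by comparing ranks, except for $D_4$ in $E_8$, where it holds because the extended diagram has only one branch node. We restrict $E_\chi$ to $W(\Phi')$.
\begin{itemize}
\item If $\Phi'$ has type $A$, or if both $\Phi'$ and $\Psi$ have type $D$, use Lemmas~\ref{lem:mono}(a) and~\ref{lem:pieri}.
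\item If $\Phi'$ has type $E$, it is parabolic. Use Lemma~\ref{lem:mono}(c) and Proposition~\ref{prop:fin} for $\Phi'$.
\item Otherwise $\Psi=A_5''$, and $\Phi'=D_6$ is parabolic. Its two classes of $A_5$'s are given by the nodes $\{3,4,5,6,7\}$ and $\{2,4,5,6,7\}$, and only the second consists of $A_5''$'s. By Lemma~\ref{lem:mono}(c), $E_\chi$ is the permutation module on $\cD_6/P_6$, which is multiplicity-free.
\end{itemize}

Finally, let $\Psi=2A_2$ in $E_6$. If $\Omega_\chi$ has more than one element, then $\Phi_\chi$ is $E_6$, $A_5$, $A_5+A_1$ or $3A_2$. In the first three cases apply Lemma~\ref{lem:mono}(c), with Proposition~\ref{prop:fin} or with $h_2[h_3]$.

In the last case, $\Omega_\chi$ consists of the three pairs of components. The stabilizer of $3A_2$ in $W$ is transitive on the components, since all $A_2$'s are conjugate. The lattice of $3A_2$ has index $3$ in $\Lambda$, so this stabilizer preserves $\{\chi,\chi^{-1}\}$ and contains $W_\chi$ with index at most $2$. Hence some element of $W_\chi$ permutes $\Omega_\chi$ cyclically. It has three distinct eigenvalues on $E_\chi$, which is therefore multiplicity-free.

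\subsection{Types $F_4$ and $G_2$}

In $G_2$, the set $\Omega_\chi$ consists of the root lines of one length in $\Phi_\chi$. It is empty, a single point, or three points permuted cyclically by an element of $W(\Phi_\chi)$. So $E_\chi$ is multiplicity-free.

In $F_4$, condition (T1) leaves exactly the types in the table. The extended diagram is a path of three long nodes followed by two short ones. Let $\Psi\ne A_1^\ell$. Then $\Psi$ contains short roots or is $A_2^\ell$, so all members of $\Omega_\chi$ lie in one component $\Phi'$ of $\Phi_\chi$. If $\Phi'=F_4$, then $\chi=1$ and Proposition~\ref{prop:fin} applies. Otherwise $\Phi'$ has type $A$, $B$ or $C$. Then $W(\Phi')$ is transitive on $\Omega_\chi$, and the stabilizer is one of the groups in Lemma~\ref{lem:pieri}.

Now let $\Psi=\{\pm\alpha\}$ with $\alpha$ long. The long roots orthogonal to $\alpha$ are $\pm\beta_1,\pm\beta_2,\pm\beta_3$, and $N$ acts on them by all signed permutations. The vectors $(\alpha\pm\beta_i)/2$ and $(\beta_i\pm\beta_j)/2$ are the short roots, up to sign. The projection of $\Lambda$ to $L^\perp$ is $\sum\ZZ\beta_i/2$. So, modulo $\Lambda$, the full subspaces are
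\[
L\qquad\text{and}\qquad \tfrac14(\beta_1+\beta_2+\beta_3)+L .
\]

For $A=L$ take $\chi=(-1)^{(\cdot,\alpha^\vee)}$. Then $\Phi_\chi=A_1+C_3$, and both components contain long roots. So $W_\chi$ is intransitive on $\Omega_\chi$, and $G_L$ is not proto-Gelfand.

Let $A$ be the second subspace. If the long roots of $\Phi_\chi$ lie in one component, argue as for the other types. Otherwise they lie in two components, $\{\pm\gamma\}$ and $\Phi'$. Write $E_\chi=E_1\oplus E_2$ accordingly. The reflection $s_\gamma$ acts trivially on the line $E_1$, and $E_2$ is a multiplicity-free $W(\Phi')$-module by Lemma~\ref{lem:pieri}.

The reflection $s_{\beta_i}$ translates $A$ by $(\alpha-\beta_i)/2$. By conjugation, $s_\gamma$ acts on the line of a long root $\delta\in\Phi'$ by $\chi((\delta-\gamma)/2)$. This number has square $1$. It is not $1$, because the root $(\delta-\gamma)/2$ would otherwise join the two components. So $s_\gamma$ acts as $-1$ on $E_2$, and $E_\chi$ is multiplicity-free.

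This completes the proof of Theorem~\ref{thm:main}.

\section{Reflection subgroups -- revisited}\label{sec:rev}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:comm}, every proto-Gelfand subgroup $K$ commensurable with $H$ has finite index in some $G_A$, with $A$ a translate of $L$. This $G_A$ is also proto-Gelfand. All stabilizers of full translates of $L$ have translation group $\ZZ\Psi$ and image $N$, so none properly contains another. Theorem~\ref{thm:main} now gives (b) and the first two assertions of (a). If $K$ contains all reflections with roots in $\Psi$, then it contains $\ZZ\Psi\rtimes W(\Psi)$. Lemma~\ref{lem:full} then gives $\bar K=N$, so $K=G_A$.

For (c), put $d_0=[N:W(\Psi)\times W(\Psi^\perp)]$. Let $H'$ be a reflection subgroup of finite index in $K$. Lemma~\ref{lem:comm}(b) gives $\bar H'\le W(\Psi)\times W(\Psi^\perp)$, so $[K:H']\ge d_0$ by Lemma~\ref{lem:full}. In the unstarred cases, equality holds for
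\[
K=G_L=\ZZ\Psi\rtimes N,\qquad H'=(\ZZ\Psi\rtimes W(\Psi))\times W(\Psi^\perp).
\]
The values of $d_0$ follow from the descriptions of $N$ in Section~\ref{sec:class} and, for the exceptional types, from \cite{How}.

In the starred cases $d_0=1$. Suppose that $H'$ itself is proto-Gelfand, and let it stabilize $x+L$. By Lemma~\ref{lem:full}, it contains a reflection with root $\beta$ for each $\beta\in\Psi^\perp$. Each such reflection fixes $x$, so $(x,\beta^\vee)\in\ZZ$. Taking $\beta=2e_j$ in type $C_n$, or $\beta=\beta_i$ in type $F_4$, shows that $x+L$ meets $\Lambda$. This contradicts condition (3), so the least index is at least $2$.

On the other hand, let $A$ satisfy (1)--(3). Then $G_A$ contains $\ZZ\Psi\rtimes W(\Psi)$, and it contains reflections with the roots $e_i\pm e_j$ ($i,j>k$), respectively $(\beta_i\pm\beta_j)/2$. Together these generate a reflection subgroup of index $2$.
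\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The role of the lattice}

Admissibility involves only the finite group $W$. Its transitivity part says that $L^\perp/N\to V/W$ is injective, which is a weakening of the condition on restriction of invariants studied in \cite{DR}. The proto-Gelfand property depends on more than this. For $f>k\ge2$, the type $(k;1^f)$ is admissible in $B_n$, $C_n$ and $D_n$ alike. Its full subspaces form two orbits. Both orbits have proto-Gelfand stabilizers in type $\tC_n$, exactly one does in type $\tB_n$, and neither does in type $\widetilde D_n$.

\subsection{Open problems}

Corollary~\ref{cor:main} describes the maximal answers to Question~\ref{qu}. The others are governed by Proposition~\ref{prop:crit}, but we have no explicit list of them.

\begin{problem}
List the proto-Gelfand subgroups of finite index in $G$, and in the groups $G_A$ of Theorem~\ref{thm:main}.
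\end{problem}

A proto-Gelfand subgroup need not be commensurable with a reflection subgroup. For example, take $L$ of type $(a,1^f)$ in $A_{n-1}$ with $2\le f<a$, and add to it the line fixed by $N$. The resulting subspace is not spanned by roots, and its stabilizer contains $G_L$.

\begin{problem}
Extend Theorem~\ref{thm:main} to rational subspaces that are not spanned by roots.
\end{problem}

\end{document}
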